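\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\def\V{\mathbf{V}}
\def\oV{\overline{\mathbf{V}}}
\def\LRB{\mathbf{LRB}}
\def\RRB{\mathbf{RRB}}
\def\N{\mathbf{N}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\bw{\mathbf{w}}
\def\lv{\mathfrak{l}}
\def\rv{\mathfrak{r}}
\DeclareMathOperator{\PT}{PT}

\title[Epimorphically closed varieties]{Bipartite graphs and the epimorphically closed varieties of semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the varieties of semigroups that are closed under epimorphisms, a problem going back to work of Higgins and Khan in the early 1980s. More generally, for each variety we describe the identities that pass to all epimorphic images of its members. If the variety contains one of three explicit varieties, then no non-trivial identity passes. If it contains none of them and is not permutative, then every identity passes. For a permutative variety, the answer is read from the connected components of a bipartite graph. As a consequence, it is decidable whether a finite set of identities defines an epimorphically closed variety. The paper ends with the special cases of single identities and of e-varieties of regular semigroups.
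\end{abstract}

\subjclass[2020]{(Primary) 20M07 (Secondary) 18A20, 20M05, 20M17}
\keywords{Epimorphism, Semigroup variety, Permutation identity, Locally inverse semigroup, Bipartite graph}

\maketitle

\section{Introduction}

Let $U$ and $S$ be semigroups. A homomorphism $\varphi:U\to S$ is an \emph{epimorphism} if any two homomorphisms from $S$ into a semigroup are equal as soon as they agree on $U\varphi$. A subsemigroup of $S$ is \emph{dense} if its inclusion into $S$ is an epimorphism. Dense subsemigroups may be proper: the positive integers are dense in the additive group of integers. Hence an identity of a dense subsemigroup of $S$ has no obvious reason to hold in $S$.

A variety $\V$ of semigroups is \emph{epimorphically closed} if it contains every semigroup that has a dense subsemigroup in $\V$. We denote by $\oV$ the variety generated by all such semigroups. Thus the identities of $\oV$ are the identities of $\V$ that survive epimorphisms, and $\V$ is epimorphically closed when $\oV=\V$.

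A word is \emph{linear} if no letter is repeated in it. A \emph{permutation identity} is an identity between two distinct linear words on the same letters, and a variety satisfying one is \emph{permutative}. Isbell \cite{isbell} proved that commutativity survives epimorphisms, and Khan \cite{khan82} that all commutative varieties are epimorphically closed. Higgins \cite{hig84a} showed that a proper epimorphically closed variety must satisfy a non-trivial identity with a linear side. He also found conditions on such an identity which force all epimorphisms from members of the variety to be onto. Some condition is needed for this, since a band may be a proper dense subsemigroup \cite{hig83}.

The permutative varieties were studied by Khan \cite{khan85}. He proved that permutation identities survive epimorphisms, and that a variety is epimorphically closed if it satisfies a permutation identity moving the first or the last letter. For the other permutative varieties he gave sufficient conditions. These varieties need not be epimorphically closed, as an example of Higgins \cite{hig84b} shows. Recently, Almeida and Shah \cite{as} solved the analogous problem for pseudovarieties of finite semigroups, and deduced that a certain finite semigroup lies in no proper epimorphically closed variety. As far as we know, no characterization was available for varieties, not even for the permutative ones.

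In this paper we describe $\oV$ for every $\V$ (Proposition \ref{main}). If $\V$ contains all left regular bands, or all right regular bands, or all semigroups satisfying $x^2\approx xyx\approx 0$, then $\oV$ is the variety of all semigroups. If $\V$ contains none of these three varieties and is not permutative, then $\oV=\V$. The permutative case is the only one where some non-trivial identities may survive while others do not, and we give an exact criterion for it. Roughly, we replace one letter of the identity by a long linear word, and we allow the identities of $\V$ to be applied only to factors that stay away from at least one end of the word. The identity survives precisely when, for each choice of the letter, these restricted deductions either connect its two sides, or raise the central new letter to a higher power in each side. We also bound the length of the linear word needed. It follows that epimorphic closure is decidable for finitely based varieties (Proposition \ref{decid}).

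Our graphs resemble those in Oliveira's description of locally inverse semigroups \cite{oliveira}. He represents an element by a birooted bipartite graph in which left and right information are carried by different vertices. Inverses are not unique in these semigroups, but they become unique once an idempotent is prescribed on each side. Structural properties are then read from walks and from line-connected components. We use this uniqueness of inverses in Section 3, where we regard an Isbell zigzag as a birooted bipartite graph, prescribe idempotents at its vertices, and obtain its value by walking from one root to the other. We also attach to a permutative variety a bipartite graph that separates the deductions made at the left end of a word from those made at the right end. Our graphs differ from those of \cite{oliveira}, and the only statement we quote from that paper is its Lemma 2.1.

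Section 2 collects the known results that we need. Sections 3 and 4 deal with the non-permutative varieties. In Section 5 we introduce the graph of a permutative variety, and in Section 6 we prove the criterion just outlined. Section 7 contains the classification and the algorithm. The last section treats some special cases.

\section{Preliminaries}

Our general reference is \cite{howie}. Mappings are composed from left to right. For a semigroup $S$, we write $E(S)$ for its set of idempotents, $S^1$ for $S$ with a new identity adjoined, and $S^{(k)}$ for the ideal of all products of $k$ elements of $S$. Words are taken over a countably infinite alphabet $X$, and $|\bw|$ is the length of $\bw$. The \emph{initial} [\emph{final}] \emph{part} of a word is obtained by keeping only the first [last] occurrence of each letter.

Let $\LRB$ be the variety of left regular bands, defined by $x^2\approx x$ and $xyx\approx xy$. It is generated by the monoid $L=\{1,g,h\}$ with $g^2=gh=g$ and $h^2=hg=h$, and it satisfies an identity if and only if the two sides have the same initial part. The variety $\RRB$ and the monoid $R$ are their duals. Let $\N$ be the variety of semigroups with zero satisfying $x^2\approx xyx\approx0$. Its free objects consist of the linear words and a zero, so a non-trivial identity holds in $\N$ if and only if neither side is linear.

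For $n\geq1$, consider the identity
$$\pi_n:\qquad s_1\cdots s_n\,xy\,t_1\cdots t_n\approx s_1\cdots s_n\,yx\,t_1\cdots t_n\,.$$
It equates any two words of length at least $2n$ having the same first $n$ letters, the same last $n$ letters, and the same number of occurrences of each letter. Putcha and Yaqub \cite{py} proved that a semigroup satisfying a permutation identity satisfies some $\pi_n$. Applying this to a free object, we see that each permutative variety satisfies some $\pi_n$.

Let $U$ be a subsemigroup of $S$. A \emph{zigzag} of length $m\geq0$ over $U$ consists of elements $u_0,\dots,u_{2m}\in U$ and $x_1,\dots,x_m,y_1,\dots,y_m\in S$ such that, with $x_0=y_{m+1}=1$,
\begin{equation}\label{zz}
x_{i-1}u_{2i-2}=x_iu_{2i-1}\quad\mbox{and}\quad u_{2i-1}y_i=u_{2i}y_{i+1}\qquad(1\leq i\leq m).
\end{equation}
Its \emph{value} is $u_0y_1=x_mu_{2m}$. Isbell's zigzag theorem \cite{isbell,howie} states that $d\in S$ is the value of a zigzag over $U$ if and only if any two homomorphisms from $S$ that agree on $U$ also agree on $d$. Thus $U$ is dense if $S$ is generated by values of zigzags, and then every element of $S$ is such a value.

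A semigroup with a commutative dense subsemigroup is commutative \cite[Corollary 2.5]{isbell}. Note also that if $U$ is dense in $S$, then $U\alpha$ is dense in $S\alpha$ for every homomorphism $\alpha$. The next facts are standard.

\begin{lem}\label{deep}
Let $U$ be dense in $S$, $d\in S\setminus U$ and $k\geq1$. Then:
\begin{itemize}
\item[$(i)$] In a shortest zigzag with value $d$, none of $x_1,\dots,x_m,y_1,\dots,y_m$ is in $U$.
\item[$(ii)$] $d\in U^{(k)}SU^{(k)}$.
\item[$(iii)$] $S^{(k)}\subseteq U^{(k)}S^1\cap S^1U^{(k)}$.
\end{itemize}
\end{lem}

\begin{proof}
If $x_i\in U$, then $x_iu_{2i},u_{2i+1},\dots,u_{2m}$ give a shorter zigzag with value $d$. If $y_i\in U$, then so do $u_0,\dots,u_{2i-3},u_{2i-2}y_i$. This proves $(i)$. Hence $S\setminus U$ is contained in both $U(S\setminus U)$ and $(S\setminus U)U$, and $(ii)$ follows by iteration. For $(iii)$, apply $(ii)$ to the first, and to the last, factor outside $U$, if there is any.
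\end{proof}

\section{The birooted graph of a zigzag}

In this section we find the non-permutative varieties whose identities all survive epimorphisms. We first evaluate zigzags over locally inverse semigroups, and then we reduce the zigzags occurring in those varieties to this case.

A regular semigroup $T$ is \emph{locally inverse} if $eTe$ is an inverse semigroup for all $e\in E(T)$. In such a semigroup, if $e,f\in E(T)$ and $u\in eTf$, then $u$ has exactly one inverse in $fTe$ \cite[Lemma 2.1]{oliveira}. We denote it by $u^*$ when $e$ and $f$ are understood. Clearly $(u^*)^*=u$.

\begin{lem}\label{corner}
With this notation, if $h\in E(eTe)$, then $u^*hu\in E(fTf)$ and $hu=u(u^*hu)$.
\end{lem}

\begin{proof}
The idempotents $h$ and $uu^*$ of $eTe$ commute. Hence $uu^*hu=hu$ and $(u^*hu)^2=u^*h(uu^*hu)=u^*hu$.
\end{proof}

The \emph{graph} of the zigzag \eqref{zz} is the bipartite graph
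$$\lv_0\xrightarrow{\;u_0\;}\rv_1\xleftarrow{\;u_1\;}\lv_1\xrightarrow{\;u_2\;}\rv_2\xleftarrow{\;u_3\;}\cdots\xleftarrow{u_{2m-1}}\lv_m\xrightarrow{\;u_{2m}\;}\rv_{m+1}$$
with left root $\lv_0$ and right root $\rv_{m+1}$. The zigzag is \emph{anchored} in a subsemigroup $T$ if there are idempotents $e_i,f_j\in T$ such that the label of each arrow $\lv_i\to\rv_j$ belongs to $e_iTf_j$. If $T$ is locally inverse, each arrow with label $u$ then has a reverse arrow with label $u^*$, and we can walk from the left root to the right root. The label of this walk is the value of the zigzag. The computation adapts that of Howie and Isbell \cite{hi} for inverse semigroups.

\begin{prop}\label{walk}
The value $d$ of a zigzag anchored in a locally inverse subsemigroup $T$ is $u_0u_1^*u_2\cdots u_{2m-1}^*u_{2m}$. In particular, $d\in T$.
\end{prop}

\begin{proof}
Set $w_0=u_0$ and $w_i=w_{i-1}u_{2i-1}^*u_{2i}$. We show by induction that
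$$w_iy_{i+1}=d\qquad\mbox{and}\qquad w_i=x_ih_iu_{2i}\ \mbox{ for some }h_i\in E(e_iTe_i).$$
For $i=0$ take $h_0=e_0$. Let $i\geq1$ and $v=u_{2i-1}$. By Lemma \ref{corner}, $h_{i-1}u_{2i-2}=u_{2i-2}g$ for some $g\in E(f_iTf_i)$, and so $w_{i-1}=x_ivg$ by \eqref{zz}. Since $g$ commutes with $v^*v$, we get $w_{i-1}v^*v=w_{i-1}$. Hence
$$w_iy_{i+1}=w_{i-1}v^*u_{2i}y_{i+1}=w_{i-1}v^*vy_i=w_{i-1}y_i=d\,.$$
Further, $w_i=x_i(vgv^*)u_{2i}$, and $vgv^*\in E(e_iTe_i)$ by Lemma \ref{corner} applied to $v^*$. The case $i=m$ gives $d=w_m$.
\end{proof}

The next result applies to every locally inverse semigroup $U$. For generalized inverse semigroups it is due to Higgins \cite{hig81}.

\begin{prop}\label{onto}
Let $U$ be a semigroup and $E=E(U)$. Assume that $U^{(n)}\subseteq U^1EU^1$ for some $n$, and that the subsemigroup $T=EUE$ is locally inverse. If $U$ is dense in $S$, then $U=S$.
\end{prop}

\begin{proof}
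By Lemma \ref{deep}$(ii)$, $S\setminus U\subseteq U^1(ESE)U^1$. So it is enough to prove that $eSf\subseteq U$ for all $e,f\in E$. Suppose that $d\in eSf\setminus U$ and take a shortest zigzag with value $d$. By Lemma \ref{deep}, for $1\leq i\leq m$ we can write
$$x_i=x_i'e_ib_i\qquad\mbox{and}\qquad y_i=a_if_iy_i'$$
with $x_i',y_i'\in S$, $e_i,f_i\in E$ and $a_i,b_i\in U^1$. Set $e_0=e$, $f_{m+1}=f$ and $b_0=a_{m+1}=1$.

Replace the label $u$ of each arrow $\lv_i\to\rv_j$ by $e_ib_iua_jf_j$ and, for $1\leq i\leq m$, replace $x_i$ by $ex_i'e_i$ and $y_i$ by $f_iy_i'f$. The result is again a zigzag. Indeed, its equations are obtained by multiplying the first equation of \eqref{zz} by $e$ on the left and $a_if_i$ on the right, and the second by $e_ib_i$ on the left and $f$ on the right. This zigzag is anchored in $T$ and has value $edf=d$. Thus $d\in T$ by Proposition \ref{walk}, a contradiction.
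\end{proof}

Varieties with an identity as in the next corollary were studied by Sapir and Sukhanov \cite{ss}. We prove directly the structural facts that we need.

\begin{cor}\label{linear}
Let $\V$ contain neither $\LRB$ nor $\RRB$, and satisfy an identity $z_1\cdots z_n\approx\bw$ where the letters $z_i$ are distinct and $\bw$ is not a rearrangement of them. If $U\in\V$ is dense in $S$, then $U=S$. Hence $\oV=\V$.
\end{cor}

\begin{proof}
We may assume that $\bw$ involves only $z_1,\dots,z_n$ and that $|\bw|>n$. Indeed, if $\bw$ has other letters, replace them by $z_1^{n+1}$. If it has no other letters but misses $z_i$, then $\V$ satisfies $z_1\cdots z_n\approx z_1\cdots z_i^2\cdots z_n$. In the remaining case $|\bw|>n$ already. In particular, $U$ is periodic. So, for $a\in U$ and $g,h\in U^1$,
\begin{equation}\label{per}
a=gah\quad\Longrightarrow\quad a=g^ka=ah^k,
\end{equation}
where $k\geq2$ is such that $g^k$ and $h^k$ are idempotents. We check the hypotheses of Proposition \ref{onto}.

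Given $a_1,\dots,a_n\in U$, let $P$ be the finite set of all products of $n$ factors chosen among them. The identity gives $P\subseteq PU$. Iterating until an element repeats, we find for each $p\in P$ some $q\in P$ and $t\in U$ with $p\in qU^1$ and $q=qt$. Some power of $t$ is idempotent, so $p\in U^1EU^1$. Thus $U^{(n)}\subseteq U^1EU^1$.

Let $a=eaf$ with $e,f\in E$, and let $z_i$ be a letter repeated in $\bw$. Assign $a$ to $z_i$, $e$ to the earlier letters and $f$ to the later ones. We get $a=paqar$ with $p,q,r\in U^1$. By \eqref{per}, $a=a(qar)^k=(aq)at$ for some $t\in U^1$. By \eqref{per} again, $a=(aq)^la$ for some $l\geq2$. So $a=aba=a(fbe)a$ for some $b\in U$. Therefore $T=EUE$ and all monoids $eTe$ are regular.

Two distinct $\mathcal L$-related [$\mathcal R$-related] idempotents of $eTe$ would form with $e$ a copy of $L$ [$R$], which is not in $\V$. Hence $eTe$ is inverse, and $T$ is locally inverse.
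\end{proof}

\section{Varieties whose identities are all lost}

We now show that no non-trivial identity survives epimorphisms from $\LRB$, $\RRB$ or $\N$. The idea is to sew a graph carrying a zigzag onto each partial transformation, as one sews on a relation in Stephen's procedure \cite{stephen}, and to repeat this indefinitely. The case of $\N$ recovers the necessary condition of Higgins \cite{hig84a}.

Let $\PT(\Omega)$ be the semigroup of partial transformations of a set $\Omega$. Start with any non-empty set $\Omega_0$. Obtain $\Omega_{k+1}$ from $\Omega_k$ by adding four new disjoint copies of $\Omega_k$ for each $d\in\PT(\Omega_k)$. We call them the \emph{layers} $1,2,3,4$ of the pair $(k,d)$, and we call $\Omega_k$ its layer $0$. The semigroups $\PT(\Omega_k)$ form an ascending chain of regular semigroups. Let $S$ be its union.

When $(k,d)$ is fixed, $[ij]\in S$ denotes the natural bijection from layer $i$ onto layer $j$. We write $+$ for the union of partial transformations with disjoint domains.

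\begin{prop}\label{univ}
Let $\V$ be one of $\LRB$, $\RRB$ and $\N$. Every semigroup embeds in a regular semigroup that has a dense subsemigroup in $\V$.
\end{prop}

\begin{proof}
Every semigroup embeds in some $\PT(\Omega_0)$. By duality, it is enough to find dense subsemigroups of $S$ in $\LRB$ and in $\N$.

For each pair $(k,d)$, set $x_i=[0i]$ for $1\leq i\leq4$, and
\begin{align*}
u_0&=[00], & u_5&=[00]+[22]+[44]+[32],\\
u_1&=[00]+[22]+[10], & u_6&=[00]+[22]+[44]+[34],\\
u_2&=[00]+[22]+[12], & u_7&=[00]+[44],\\
u_3&=u_4=[22], & u_8&=[00]+[40]d,\\
y_1&=y_2=d+[20]d, & y_3&=y_4=[00]+[20]d+[40]d.
\end{align*}
These elements form a zigzag with value $u_0y_1=d$, because
\begin{align*}
u_0&=[00]=x_1u_1, & u_1y_1&=y_1+[10]d=u_2y_2,\\
x_1u_2&=[02]=x_2u_3, & u_3y_2&=[20]d=u_4y_3,\\
x_2u_4&=[02]=x_3u_5, & u_5y_3&=y_3+[30]d=u_6y_4,\\
x_3u_6&=[04]=x_4u_7, & u_7y_4&=u_8.
\end{align*}
So the elements $u_j$ of all pairs generate a dense subsemigroup $U$ of $S$.

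Each generator fixes its image pointwise. For a generator of the pair $(k,d)$, this image is a union of some of the following three sets: layer $0$, layer $2$, and the union of layers $0$ and $4$. Every generator maps each of these sets into itself, where it is defined. For the generators of $(k,d)$ this is visible above. Those of a pair $(l,d')$ with $l>k$ restrict on $\Omega_{k+1}$ to the identity or to the empty mapping. All others map $\Omega_k$ into itself and are undefined on the layers $1,\dots,4$ of $(k,d)$.

Consequently, if a generator $g$ occurs in a product $w$ of generators, then the image of $w$ lies in the image of $g$, and $wg=w$. Thus $U\in\LRB$.

For $\N$ we use instead the zigzag
$$u_0=[02],\quad u_1=[12],\quad u_2=[10]d,\quad x_1=[01],\quad y_1=[20]d,$$
which also has value $d$. Again the $u_j$ generate a dense subsemigroup. Consider a product $g_1\cdots g_r$ of these generators which is not the empty mapping, and let $k$ be largest such that a generator of some pair $(k,d)$ occurs in it. No factor maps a point into layer $1$ of such a pair, and no factor is defined on its layer $2$. So its generators $u_1$ and $u_2$ can occur only in the first position, and its generator $u_0$ only in the last. Removing these factors and using induction on $r$, we see that no generator is repeated. Hence all products with a repeated generator are empty, and the subsemigroup lies in $\N$.
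\end{proof}

\section{The bipartite graph of a permutative variety}

In this section and the next, $\V$ is a permutative variety defined by a set $\Sigma$ of identities, and $n$ is such that $\V$ satisfies $\pi_n$. We introduce the graph in which our criterion is stated, and we prove two properties of its components.

For each $\bu\approx\bv$ in $\Sigma$, take new letters $t_1,\dots,t_{2n}$ and form the identities
\begin{equation}\label{sided}
\bu\,t_1\cdots t_{2n}\approx\bv\,t_1\cdots t_{2n}\qquad\mbox{and}\qquad t_1\cdots t_{2n}\,\bu\approx t_1\cdots t_{2n}\,\bv\,.
\end{equation}
Let $\lambda$ [$\rho$] be the fully invariant congruence on $X^+$ generated by $\pi_n$ and the identities of the first [second] kind. The bipartite graph $\Gamma_\Sigma$ has the $\lambda$-classes as left vertices and the $\rho$-classes as right vertices. Each word $\bw$ is a line joining $\bw\lambda$ to $\bw\rho$; multiple lines are allowed. We write $\bw\sim\bw'$ if these two lines are in the same connected component.

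Let $\Sigma^\flat$ consist of $\pi_n$ and all the identities \eqref{sided}, and let $\V^\flat\supseteq\V$ be the variety it defines. Since $\sim$ is the join of $\lambda$ and $\rho$, we have $\bw\sim\bw'$ if and only if $\V^\flat$ satisfies $\bw\approx\bw'$. Equivalently, $\bw'$ is reached from $\bw$ by \emph{elementary steps}, each replacing a factor which is an instance of one side of an identity of $\Sigma^\flat$ by the same instance of the other side.

If $|\bw|\geq2n$ and $\mathbf z\in X^*$, let $\bw[\mathbf z]$ be obtained by inserting $\mathbf z$ after the $n$th letter of $\bw$. Modulo $\pi_n$, we may insert it at any position with at least $n$ letters on each side. The identities of $\V$ need not be compatible with insertion, but the components of $\Gamma_\Sigma$ are.

\begin{lem}\label{insert}
If $|\bw|\geq2n$ and $\bw\sim\bw'$, then $|\bw'|\geq2n$ and $\bw[\mathbf z]\sim\bw'[\mathbf z]$.
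\end{lem}

\begin{proof}
It is enough to consider one elementary step. All sides of identities of $\Sigma^\flat$ are longer than $2n$, which gives the first claim. The second is clear for a step using $\pi_n$. For a step using \eqref{sided}, insert $\mathbf z$ in both words just after the image of $t_n$, and regard it as part of that image.
\end{proof}

Fix a letter $x$ and new letters $a_1,b_1,a_2,b_2,\dots$. For a word $\bu$ and $k\geq n$, let $\bu_k$ be obtained from $\bu$ by the substitution
$$x\longmapsto a_1\cdots a_k\,x\,b_k\cdots b_1\,,$$
and let $Y_k$ be the set of the $2k+1$ letters on the right. Let $\bu_k(x^m)$ be the result of replacing $x$ by $x^m$ in $\bu_k$. We say that $\bu$ \emph{absorbs} $x$ if
$$\bu_k\sim\bu_k(x^m)\quad\mbox{ for some }k\geq n\mbox{ and some }m\geq2\,.$$
This is trivially true if $x$ does not occur in $\bu$. An identity $\bu\approx\bv$ is \emph{stable} if each letter $x$ satisfies at least one of the following conditions:
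\begin{itemize}
\item[(S1)] $\bu_k\sim\bv_k$ for some $k\geq n$;
\item[(S2)] both $\bu$ and $\bv$ absorb $x$.
\end{itemize}
The substitution $a_k\mapsto a_ka_{k+1}$, $b_k\mapsto b_{k+1}b_k$ shows that $k$ can always be increased in these definitions.

Suppose that $x$ occurs $p\geq1$ times in $\bu$. Call a word \emph{$k$-uniform} if each letter of $Y_k$ occurs in it exactly $p$ times. Thus $\bu_k$ is $k$-uniform.

\begin{lem}\label{absorb}
If $\bu_k\sim\bw$ and $\bw$ is not $k$-uniform, then $\bu$ absorbs $x$. More precisely, $\bu_l\sim\bu_l(x^m)$ for $l=2k+n+1$ and some $m\geq2$.
\end{lem}

\begin{proof}
Let $y\in Y_k$ occur $q\neq p$ times in $\bw$, and let $i$ be the number of letters preceding $y$ in $a_1\cdots a_kxb_k\cdots b_1$. Substitute $AyB$ for $y$ in $\bu_k$ and $\bw$, where $AB$ is a linear word on new letters with $|A|=2k+n-i$ and $|B|=n+1+i$. Let $W$ and $W'$ be the resulting words with $y$ deleted. They have length at least $2n$; for $q=0$ this follows from Lemma \ref{insert}. Since $|A|,|B|\geq n$, we obtain $W[y^p]\sim W'[y^q]$.

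Let $z$ be a new letter. Substituting $yz$ for $y$ gives the first of the following relations, and inserting $z^q$ gives the second:
$$W[y^pz^p]\sim W'[y^qz^q]\sim W[y^pz^q]\,.$$
Put $c=|p-q|$. Inserting powers of $z$, we get $W[y^pz^j]\sim W[y^pz^{j+c}]$ for all $j\geq\min(p,q)$. Hence $W[y^pz^p]\sim W[y^pz^{p(c+1)}]$.

Modulo $\pi_n$, the word $W[y^pz^p]$ is $\bu_k$ with $y$ replaced by $AyzB$. This is $\bu$ with $x$ replaced by a linear word having $l$ letters on each side of $z$. Renaming letters, we conclude that $\bu_l\sim\bu_l(x^{c+1})$.
\end{proof}

\section{The identities that survive in a permutative variety}

Our goal here is to show that the identities of $\oV$ are the stable identities of $\V$ (Proposition \ref{perm}). We begin by proving that $\V^\flat$ is epimorphically closed. This can also be deduced from \cite{khan85}, but the direct argument is short.

If $S$ satisfies $\pi_n$ and $g,h\in S^{(n)}$, define a relation on $S^1$ by
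$$s\equiv t\quad\Longleftrightarrow\quad gsrh=gtrh\ \mbox{ for all }r\in S^1.$$
By $\pi_n$, this is a congruence with a commutative quotient, which we denote by $M(g,h)$. Hence $s\mapsto s^p$ induces a homomorphism $S\to M(g,h)$ for each $p\geq0$.

\begin{lem}\label{flat}
The variety $\V^\flat$ is epimorphically closed. In particular, $\oV\subseteq\V^\flat$.
\end{lem}

\begin{proof}
Let $U\in\V^\flat$ be dense in $S$. Relate $s,t\in S$ if $gsh=gth$ for all $g,h\in S^{(n)}$. This is a congruence, and the image of $U$ in the quotient is commutative by Lemma \ref{deep}$(iii)$. So the whole quotient is commutative, that is, $S$ satisfies $\pi_n$.

Let $\bu\approx\bv$ be in $\Sigma$. By duality, it remains to show that $\bu b=\bv b$ for all $b\in S^{(2n)}$ and all assignments in $S$. We use induction on the number of letters of $\bu\bv$ with values outside $U$. If there are none, apply Lemma \ref{deep}$(iii)$ to $b$.

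Otherwise, let such a letter $x$ occur $p$ times in $\bu$ and $q$ times in $\bv$, say with $p\geq1$. Write its value as $ad$ with $a\in U^{(n)}$ and $d\in S$. Keep the other values fixed, and let $g$ and $g'$ be the values of $\bu$ and $\bv$ for $x\mapsto a$. Then $g\in S^{(n)}$. By $\pi_n$, the values of $\bu b$ and $\bv b$ for $x\mapsto as$ are $gs^pb$ and $g's^qb$. By induction they are equal when $s\in U^1$.

Taking $s=1$, we get $gb=g'b$ for all $b$ in the ideal $S^{(2n)}$. Hence $gs^prb=gs^qrb$ for all $s\in U$ and $r\in S^1$. So the homomorphisms $S\to M(g,b)$ induced by $s\mapsto s^p$ and $s\mapsto s^q$ agree on $U$, and therefore on $S$. Thus $gd^pb=gd^qb=g'd^qb$, as required.
\end{proof}

\begin{lem}\label{suff}
Let $U$ be dense in $S\in\V^\flat$. Every stable identity that holds in $U$ also holds in $S$.
\end{lem}

\begin{proof}
Let $\bu\approx\bv$ be such an identity and consider an assignment in $S$. We use the same induction as before. Let $x$ have its value outside $U$, and take $k$ large enough for (S1) or (S2). By Lemma \ref{deep}$(ii)$, this value is $adb$ with $a,b\in U^{(k)}$ and $d\in S$. So the values of $\bu$ and $\bv$ are those of $\bu_k$ and $\bv_k$ under an assignment with $x\mapsto d$. If (S1) holds, they are equal.

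Assume (S2). Suppose that $x$ occurs $p\geq1$ times in $\bu$, and let $W$ be $\bu_k$ with $x$ deleted. For some $m\geq2$ we have $W[x^p]\sim W[x^{pm}]$. By Lemma \ref{insert}, also $W[x^pz]\sim W[x^{pm}z]$ for a new letter $z$. Let $g,h\in S^{(n)}$ be the values of the first $n$ letters of $W$ and of the rest of $W$. Then $\bu$ has value $gs^ph$ for $x\mapsto asb$, and
$$gs^prh=gs^{pm}rh\qquad\mbox{for all }s\in S\mbox{ and }r\in S^1.$$
Let $\alpha:S\to M(g,h)$ be induced by $s\mapsto s^p$. Then $S\alpha$ is commutative and satisfies $y^m\approx y$, and the value of $\bu$ for $x\mapsto asb$ depends only on $s\alpha$. If $x$ does not occur in $\bu$, a homomorphism $\alpha$ onto the trivial semigroup has the same properties. Define $\beta$ from $\bv$ in the same way, and let $\gamma=(\alpha,\beta)$.

The semigroup $S\gamma$ is commutative and satisfies $y^j\approx y$ for some $j\geq2$. So its dense subsemigroup $U\gamma$ is inverse, and $U\gamma=S\gamma$ by Proposition \ref{onto}. Choose $c\in U$ with $c\gamma=d\gamma$. Replacing $adb$ by $acb\in U$ changes the value of neither $\bu$ nor $\bv$, and the induction hypothesis applies.
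\end{proof}

For the converse we need dense subsemigroups belonging to $\V$. The next lemma allows us to construct them in $\V^\flat$ first.

\begin{lem}\label{collapse}
Let $U$ be dense in $S\in\V^\flat$, and let $\theta$ be the least congruence on $U$ with $U/\theta\in\V$. Then the union $\theta'$ of $\theta$ with the equality relation on $S$ is a congruence on $S$, and $S/\theta'\in\oV$.
\end{lem}

\begin{proof}
Relate $a,b\in U$ if $as=bs$ and $sa=sb$ for all $s\in S^{(2n)}$. This is a congruence on $U$ whose quotient satisfies $\Sigma$, by \eqref{sided}. So it contains $\theta$. Since $S\setminus U\subseteq S^{(2n)}$, multiplying a pair of $\theta$ by an element of $S\setminus U$, on either side, gives two equal elements. Hence $\theta'$ is a congruence, and $U/\theta$ is dense in $S/\theta'$.
\end{proof}

\begin{lem}\label{nec}
Every identity of $\oV$ is stable.
\end{lem}

\begin{proof}
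Let $\bu\approx\bv$ fail both (S1) and (S2) for the letter $x$. Say that $\bu$ does not absorb $x$, so that $x$ occurs $p\geq1$ times in $\bu$. Let $Z$ be the set of the other letters of $\bu\bv$.

Take new letters $c_\sigma$ and $g_\sigma$ for all finite binary sequences $\sigma$. Let $F_j$ be the free object of $\V^\flat$ on
$$Z\cup\{c_\sigma:\,|\sigma|=j\}\cup\{g_\sigma:\,|\sigma|<j\}\,.$$
Map $F_j$ to $F_{j+1}$ by $c_\sigma\mapsto c_{\sigma0}\,g_\sigma\,c_{\sigma1}$, fixing the other letters, and let $S\in\V^\flat$ be the direct limit. Two words are equal in $S$ if and only if their expansions at some level $j$ are $\sim$-related. Let $U$ be the subsemigroup generated by $Z$ and by all the elements
$$c_{\sigma0}\,g_\sigma,\qquad g_\sigma,\qquad g_\sigma\,c_{\sigma1}\,.$$
With $x_1=c_{\sigma0}$ and $y_1=c_{\sigma1}$, these three elements form a zigzag with value $c_\sigma$. Hence $U$ is dense in $S$.

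Let $s$ and $t$ be the values of $\bu$ and $\bv$ when $x\mapsto c_\emptyset$ and $Z$ is fixed. The expansion of $c_\emptyset$ at level $j$ is a linear word of length $2k+1$, where $k=2^j-1$, and it uses all the free generators of $F_j$ outside $Z$. So, up to the names of the letters, $s$ and $t$ are represented at a large level $j$ by $\bu_k$ and $\bv_k$. Since (S1) fails, $s\neq t$.

We claim that $s\notin U$. Give weight $1$ to each $c_\sigma$, weight $-1$ to each $g_\sigma$ and weight $0$ to the letters of $Z$. Expansion preserves the total weight of a word. The word representing $s$ has weight $p>0$, while the generators of $U$ have weight $0$ or $-1$. If $s\in U$, then at some large level $\bu_k\sim\bw$ for a word $\bw$ of weight at most $0$. This word is not $k$-uniform. So $\bu$ absorbs $x$ by Lemma \ref{absorb}, a contradiction.

Thus the $\theta'$-class of $s$ in Lemma \ref{collapse} is a singleton, and $\bu\approx\bv$ fails in $S/\theta'\in\oV$.
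\end{proof}

\begin{prop}\label{perm}
An identity holds in $\oV$ if and only if it holds in $\V$ and is stable. Further, $\oV$ is epimorphically closed.
\end{prop}

\begin{proof}
The identities of $\oV$ hold in $\V$, and they are stable by Lemma \ref{nec}. The converse follows from Lemmas \ref{flat} and \ref{suff}. If $U\in\oV$ is dense in $S$, then $S\in\V^\flat$ by Lemma \ref{flat}. So $S$ satisfies all identities of $\oV$ by Lemma \ref{suff}.
\end{proof}

In particular, the stability of an identity of $\V$ does not depend on the choice of $\Sigma$ and $n$.

\section{The epimorphically closed varieties}

We now put the three cases together to obtain our main result. We then show that its conditions can be checked effectively.

\begin{prop}\label{main}
Let $\V$ be the variety of semigroups defined by a set $\Sigma$ of identities. Exactly one of the following cases occurs:
\begin{itemize}
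\item[$(i)$] $\V$ contains $\LRB$, $\RRB$ or $\N$. Then $\oV$ is the variety of all semigroups.
\item[$(ii)$] $\V$ contains none of them and is not permutative. Then $\oV=\V$.
\item[$(iii)$] $\V$ is permutative. Then $\oV$ is defined by the stable identities of $\V$.
\end{itemize}
In all cases $\oV$ is the least epimorphically closed variety containing $\V$. Thus $\V$ is epimorphically closed if and only if it is the variety of all semigroups, or it is as in $(ii)$, or it is permutative and all identities of $\Sigma$ are stable.
\end{prop}

\begin{proof}
None of $\LRB$, $\RRB$ and $\N$ is permutative, so the cases are exclusive. Case $(i)$ follows from Proposition \ref{univ}. In case $(ii)$, since $\N\not\subseteq\V$, there is a non-trivial identity of $\V$ with a linear side. It is not a permutation identity, so Corollary \ref{linear} applies. Case $(iii)$ is Proposition \ref{perm}. In each case $\oV$ is epimorphically closed, and the remaining claims follow.
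\end{proof}

To turn this into an algorithm we must bound $k$ in (S1) and (S2). We return to the notation of Section 5. Assume that $\Sigma$ is finite, let $r$ be the largest number of distinct letters in an identity of $\Sigma^\flat$, and set $K=3n+r$.

\begin{lem}\label{shrink}
Let $x$ occur in $\bu$, let $k\geq K$, and let $\bu_k=\bw_0,\bw_1,\dots,\bw_s$ be a sequence of elementary steps in which $\bw_0,\dots,\bw_{s-1}$ are $k$-uniform.
\begin{itemize}
\item[$(i)$] If $\bw_s$ is not $k$-uniform, then $\bu_K\sim\bw$ for some word $\bw$ that is not $K$-uniform.
\item[$(ii)$] If $\bw_s=\bv_k$ is $k$-uniform, then $\bu_K\sim\bv_K$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume that $s\geq1$. All $\bw_i$ have length at least $2n$. Let $H_i$ be the set of letters of $Y_k$ among the first $n$ and the last $n$ letters of $\bw_i$. Note that $H_0\subseteq Y_n$, and that $H_s\subseteq Y_n$ in case $(ii)$.

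The step from $\bw_{i-1}$ to $\bw_i$ substitutes words for at most $r$ letters. Choose $B_i\subseteq Y_k$ containing $H_{i-1}\cup H_i$ and one letter from each of those words that meets $Y_k$. In case $(i)$, include also in $B_s$ a letter showing that $\bw_s$ is not $k$-uniform. We can do this with
$$|B_i|\leq4n+r+1\leq|Y_K\setminus Y_n|\,.$$
Hence we can successively choose injections $\psi_i:B_i\to Y_K$ that fix the letters of $B_i\cap Y_n$, send the other letters outside $Y_n$, and satisfy $\psi_i=\psi_{i-1}$ on $H_{i-1}$ for $i>1$. Extend $\psi_i$ to a bijection from a subset of $Y_k$ onto $Y_K$. Let $\delta_i$ be the endomorphism of $X^*$ that acts as this bijection, erases the rest of $Y_k$, and fixes all other letters.

None of the words substituted in the $i$th step is erased completely by $\delta_i$, so $\bw_{i-1}\delta_i\sim\bw_i\delta_i$. For $0<i<s$, the words $\bw_i\delta_i$ and $\bw_i\delta_{i+1}$ have the same first $n$ and last $n$ letters. They also have the same number of occurrences of each letter, because $\bw_i$ is $k$-uniform. Hence they are equal modulo $\pi_n$. For the same reason $\bu_K\sim\bw_0\delta_1$. Therefore $\bu_K\sim\bw_s\delta_s$. This last word is not $K$-uniform in case $(i)$, and it equals $\bv_K$ modulo $\pi_n$ in case $(ii)$.
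\end{proof}

\begin{cor}\label{bound}
If $\Sigma$ is finite, then $k$ can be fixed as $2K+n+1$ in the definition of a stable identity.
\end{cor}

\begin{proof}
If $x$ occurs in $\bu$ and $\bu$ absorbs $x$, then for large $k$ some sequence of elementary steps leads from $\bu_k$ to a word that is not $k$-uniform. Stop at the first such word, and apply Lemmas \ref{shrink}$(i)$ and \ref{absorb}. The same applies to $\bv$, and this settles (S2).

Suppose that (S1) holds and (S2) fails, say because $\bu$ does not absorb $x$. By Lemma \ref{absorb}, all words in the component of $\bu_k$ are $k$-uniform. So $\bu_K\sim\bv_K$ by Lemma \ref{shrink}$(ii)$, and $K$ can be increased.
\end{proof}

\begin{prop}\label{decid}
There is an algorithm that decides whether a given finite set $\Sigma$ of identities defines an epimorphically closed variety.
\end{prop}

\begin{proof}
If all identities of $\Sigma$ are trivial, the answer is yes. Otherwise, we check by inspection whether $\Sigma$ holds in $\LRB$, $\RRB$ or $\N$; if so, the answer is no. If not, $\Sigma$ contains a non-trivial identity with a linear side. When this is not a permutation identity, the answer is yes by Corollary \ref{linear}.

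So let $\Sigma$ contain a permutation identity. It equates each word with only finitely many words, so we can test whether it implies $\pi_1,\pi_2,\dots$ until we find a suitable $n$. By Proposition \ref{main} and Corollary \ref{bound}, it remains to test (S1) and (S2) for one value of $k$ and finitely many identities and letters.

Suppose that, in each identity of $\Sigma$, each letter occurs equally often on both sides. Then the components of $\Gamma_\Sigma$ are finite and computable, and a word absorbs only the letters that it does not contain.

Otherwise, substituting powers of one letter in \eqref{sided} yields an identity $y^i\approx y^j$ of $\V^\flat$ with $2\leq i<j$. So only exponents $m<j$ need to be tested. Together with $\pi_n$, this identity reduces each word on $l$ letters to a word of length at most $2n+lj$. This gives a computable bound for the order of the $l$-generated members of $\V^\flat$. Hence $\sim$ can be decided by examining finitely many finite semigroups.
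\end{proof}

\section{Some special cases}

We end with two consequences of Proposition \ref{main} and three examples. The first consequence determines the identities that survive epimorphisms on their own, that is, that hold in a semigroup whenever they hold in a dense subsemigroup.

\begin{cor}
A non-trivial identity survives epimorphisms on its own if and only if one of its sides is linear, its sides have different initial parts, and its sides have different final parts.
\end{cor}

\begin{proof}
The three conditions say that the identity fails in $\N$, $\LRB$ and $\RRB$, so they are necessary. They are sufficient by Corollary \ref{linear}, unless the identity is a permutation identity. All permutation identities survive epimorphisms by \cite{khan85}.
\end{proof}

Recall that an \emph{e-variety} is a class of regular semigroups containing the direct products, the regular subsemigroups and the homomorphic images of its members. Call it epimorphically closed if it contains every regular semigroup that has a dense subsemigroup in it.

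\begin{cor}
An e-variety is epimorphically closed if and only if it consists of locally inverse semigroups or it is the class of all regular semigroups.
\end{cor}

\begin{proof}
These e-varieties are epimorphically closed by Proposition \ref{onto}. If a member $T$ of an e-variety is not locally inverse, then some monoid $eTe$ has two distinct idempotents that are $\mathcal L$-related or $\mathcal R$-related. So the e-variety contains $L$ or $R$. Since subsemigroups of bands are regular, it contains $\LRB$ or $\RRB$. If it is epimorphically closed, it then contains all regular semigroups by Proposition \ref{univ}.
\end{proof}

In the following examples $n=1$. The identity $\pi_1$ is stable because it belongs to $\Sigma^\flat$.\vspace*{.3cm}

\noindent{\bf Example 1}: Let $\Sigma$ consist of $\pi_1$ and $xyx\approx yxy$, and let $\bv=yxy$. The only repeated letter of $\bv_k=y\,a_1\cdots a_kxb_k\cdots b_1\,y$ occupies both ends, and $\pi_1$ does not change this. An instance of $xyx$ or of $yxy$ in such a word must be the whole word, which leaves no room for $t_1t_2$. So the component of $\bv_k$ contains only rearrangements of it, and both (S1) and (S2) fail for $x$. The variety is not epimorphically closed. This recovers the example of \cite{hig84b}.\hfill\qed\vspace*{.3cm}

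\noindent{\bf Example 2}: Let $\Sigma$ consist of $\pi_1$ and $x^2y^2\approx y^2x^2$. Writing $a=a_1$ and $b=b_1$, we have
$$(axb)^2y^2\ \mathrel{\rho}\ a^2x^2b^2y^2\ \mathrel{\rho}\ a^2x^2y^2b^2\ \mathrel{\lambda}\ a^2y^2x^2b^2\ \mathrel{\lambda}\ y^2(axb)^2.$$
This walk in $\Gamma_\Sigma$ passes through a right vertex and then through a left vertex. It shows that (S1) holds for $x$, and by symmetry it holds for $y$. The variety is epimorphically closed.\hfill\qed\vspace*{.3cm}

\noindent{\bf Example 3}: Let $\Sigma$ consist of $\pi_1$, $y^2x\approx y^2$ and $xy^2\approx y^2$. The word $y^2$ is alone in its component, so (S1) fails for $x$ in the last two identities. However, $\Sigma^\flat$ allows any letter to be inserted next to a square that is preceded or followed by two letters. Using $\pi_1$ and Lemma \ref{absorb}, we see that $y^2$, $y^2x$ and $xy^2$ absorb both $x$ and $y$. The variety is epimorphically closed, and so (S2) cannot be omitted from the criterion.\hfill\qed

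\end{document}
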